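\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal F}
\newcommand{\Pl}{\mathsf{Planar}}
\newcommand{\sur}{\mathsf{sur}}
\newcommand{\e}{\varepsilon}

\title{{\bf The flow/cut gap of planar graphs exceeds two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the worst-case gap between sparsest cut and maximum concurrent flow in planar graphs is at least $\frac{43}{20}=2.15$. Equivalently, no smaller constant bounds the distortion needed to embed planar graph metrics into $L_1$. This improves the lower bound of $2$ that Lee and Raghavendra obtained from series-parallel graphs.

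We also show that the gap exceeds $2$ already for $2$-sums of copies of $K_4$. Consequently, a family closed under minors and $2$-sums has gap at most $2$ exactly when it excludes $K_4$. The proofs use coarse differentiation to make all cuts monotone in one direction, and then derive incompatible bounds on distances in the transverse direction.
\end{abstract}

\section{Introduction}

The cuts of a network limit how much flow it can carry. By the work of Linial, London, and Rabinovich \cite{LLR95} and Aumann and Rabani \cite{AR98}, the accuracy of this limit is governed by how well the metrics of the network embed into $L_1$. This paper concerns how inaccurate it can be when the network is planar.

\medskip
\noindent
{\bf Concurrent flows and $L_1$ distortion.}
Consider an undirected graph $G$ with capacities on its edges and demands between pairs of its vertices. Let $\lambda^*$ be the largest multiple of the demands that can be routed simultaneously. Let $\Phi^*$ be the least ratio, over all cuts, of the capacity cut to the demand separated. Then $\lambda^*\le\Phi^*$, and $\Phi^*/\lambda^*$ is the {\em flow/cut gap} of the instance.

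Write $c_1(G)$ for the supremum, over all edge lengths, of the least distortion with which the shortest-path metric of $G$ embeds into $L_1$. Gupta, Newman, Rabinovich, and Sinclair \cite{GNRS04} showed that $c_1(G)$ equals the supremum of the flow/cut gap over all instances on $G$. For a family $\F$, put $c_1(\F)=\sup_{G\in\F}c_1(G)$. It was conjectured in \cite{GNRS04} that $c_1(\F)$ is finite for every proper minor-closed family.

For the family $\Pl$ of planar graphs, the best upper bound was for a long time Rao's $O(\sqrt{\log n})$ for $n$-vertex graphs \cite{Rao99}. Two recent preprints of OpenAI prove the conjecture for planar graphs \cite{OAI1} and for graphs of bounded treewidth \cite{OAI2}. They leave the value of $c_1(\Pl)$ undetermined.

\medskip
\noindent
{\bf Lower bounds for planar graphs.}
Outerplanar graphs have $c_1(G)=1$ by the theorem of Okamura and Seymour \cite{OS81}. The numbers $c_1(K_{2,n})$ tend to $\frac32$, and Mori \cite{Mori26} has computed them exactly. Lee and Raghavendra \cite{LR10} substituted $K_{2,n}$ into itself recursively and proved that $c_1(\Pl)\ge2$. Their graphs are series-parallel. No such graph can do better, since Chakrabarti, Jaffe, Lee, and Vincent \cite{CJLV08} proved that
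\begin{equation}\label{eq:cjlv}
c_1(G)\le 2\quad\text{for every graph $G$ with no $K_4$ minor.}
\end{equation}
To our knowledge, $2$ has remained the best lower bound for planar graphs, so the following question was open.
\begin{quote}
{\em Are planar metrics any harder to embed into $L_1$ than series-parallel metrics?}
\end{quote}

A similarly named quantity should be kept apart from this one. The introduction of \cite{CCELV26} quotes $\frac{16}{7}$ as a lower bound for $L_1$ distortion. As far as we can tell, that figure refers to the work of Kalantarzadeh and Kumar \cite{KK25}, whose proceedings version gives $\frac{20}{9}$. That work bounds the {\em multiflow/multicut} gap, which compares a minimum multicut with a maximum total flow. Its examples are cactus graphs. These are outerplanar and have $c_1(G)=1$, so they give no lower bound for the problem studied here.

\subsection{Results and techniques}

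We answer the question affirmatively. The main result, Theorem \ref{thm:main}, is that
$$
c_1(\Pl)\ \ge\ \frac{43}{20}.
$$
In Section \ref{sec:k4} we locate the point at which the bound $2$ fails. If $\F$ is closed under minors and $2$-sums and contains $K_4$, then $c_1(\F)>2.013$. In particular, \eqref{eq:cjlv} does not extend to planar graphs of treewidth $3$. We do not claim that either constant is optimal.

\medskip

We start from the idea of \cite{LR10}, which rests on the coarse differentiation method of Eskin, Fisher, and Whyte \cite{EFW07} and has a counterpart in the work of Cheeger and Kleiner \cite{CK10}. If a graph with terminals $s,t$ is substituted into itself many times, then any low-distortion embedding has a copy on which almost all cuts are monotone along $s$-$t$ geodesics. We need a version that also controls the edges lying on no such geodesic. It is proved in Section \ref{sec:diff}, and says that we may assume the embedding expands no distance and preserves $d(s,t)$ exactly.

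Think of the $s$-$t$ geodesics as vertical. Our graphs play two constraints on horizontal distances against each other. The first is an upper bound. Join two points of equal height by a horizontal path with midpoint $x$. Cuts that separate the two points use up the length of this path, and so do cuts that separate $x$ from both $s$ and $t$. If $x$ is at middle height and we place many copies of the graph in parallel, then cuts of the second kind are needed to keep the copies of $x$ apart. At distortion $2$, this forces the horizontal distance to shrink by half.

The second constraint is a lower bound. Place vertical copies of $K_{2,n}$ side by side, as the rungs of a ladder. At distortion $2$, monotone cuts barely suffice to separate the midpoints within one rung. Midpoints of different rungs are farther apart, and separating them forces the horizontal distances to shrink by much less than half.

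To reach $\frac{43}{20}$, we measure how far a vertex is from having enough cuts of its own, and call this its {\em surplus}. In Section \ref{sec:lb}, each graph we build is used in the rungs of the next ladder. If the distortion were below $\frac{43}{20}$, the surplus would grow without bound, which is impossible.

\section{Preliminaries}

All graphs are finite. Parallel edges are allowed, and are ignored when deciding membership in a family. A {\em weighted graph} is a connected graph with positive edge lengths. Its shortest-path metric is $d_G$, or simply $d$.

A {\em $2$-sum} of two graphs is formed by identifying an edge of one with an edge of the other, and possibly deleting that edge. Call a family {\em closed} if it is closed under minors and $2$-sums. The family $\Pl$ is closed. Throughout this section and the next, $\F$ is a closed family containing $K_3$.

\subsection{$s$-$t$ graphs and their compositions}

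An {\em $s$-$t$ graph} is a weighted graph $G$ with two distinct terminals $s$ and $t$. We write $\ell(G)=d(s,t)$. We say that $G$ is {\em over $\F$} if adding an edge $st$ to $G$ gives a member of $\F$. For example, a path of two edges, with its endpoints as terminals, is over $\F$.

\begin{definition}
A {\em piece} of a weighted graph $G$, with {\em ends} $a\ne b$, is a connected subgraph $P$ containing $a$ and $b$ such that $d_P(a,b)=d_G(a,b)$, and such that $P$ contains every edge of $G$ incident with $V(P)\setminus\{a,b\}$.
\end{definition}

A path can enter or leave a piece only at its ends, so $d_P=d_G$ on $V(P)$. We regard a piece as an $s$-$t$ graph whose terminals are its ends. An $s$-$t$ graph is a piece of itself.

Let $K$ be an $s$-$t$ graph. We use two operations.
\begin{itemize}
\item {\em Substitution.} Suppose that an edge $uv$ of $G$ has length $d_G(u,v)$. Replace it by a copy of $K$ with terminals $u,v$, scaled so that its terminals are at that distance. Distances between vertices of $G$ do not change, and the copy is a piece. Following \cite{LR10}, we write $G\oslash K$ for the result of doing this at every edge, with arbitrary orientations.
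\item {\em Parallel composition.} The graph $K^{\parallel n}$ consists of $n$ copies of $K$ that share their terminals and are otherwise disjoint. Each copy is a piece.
\end{itemize}
Once the edges between terminals are added, both operations are iterated $2$-sums. They therefore take $s$-$t$ graphs over $\F$ to $s$-$t$ graphs over $\F$.

\subsection{Cuts and $L_1$ embeddings}

A semi-metric $\rho$ on a finite set $V$ is induced by a map into $L_1$ if and only if
\begin{equation}\label{eq:cut}
\rho(x,y)=\int|\1_S(x)-\1_S(y)|\,d\mu(S)
\end{equation}
for some finite non-negative measure $\mu$ on the subsets of $V$; see \cite{DL97}. These semi-metrics form a closed cone. On an $s$-$t$ graph we pass to complements where necessary, so that $s\notin S$ whenever $\mu(S)>0$. Once $\mu$ is fixed, a {\em cut} means a set $S$ with $\mu(S)>0$.

For $0<\kappa\le1$, a {\em $\kappa$-embedding} of a weighted graph is a semi-metric $\rho$ of the form \eqref{eq:cut} with
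$$\kappa\, d\le\rho\le d.$$
By scaling and compactness, a $\kappa$-embedding exists whenever $c_1(G)\le1/\kappa$.

\section{Coarse differentiation}\label{sec:diff}

Fix $\kappa\in(0,1]$.

\begin{definition}
A {\em taut embedding} of an $s$-$t$ graph is a $\kappa$-embedding $\rho$ with $\rho(s,t)=d(s,t)$.
\end{definition}

The next theorem is a variant of \cite[Lemma 4.1]{LR10}. Instead of averaging over geodesics, we select an edge of maximal stretch. This is a familiar device in metric differentiation; see, for example, \cite{Mat99}.

\begin{theorem}\label{thm:taut}
If $c_1(\F)\le1/\kappa$, then every $s$-$t$ graph $G$ over $\F$ has a taut embedding.
\end{theorem}

\begin{proof}
Delete every edge that is longer than the distance between its endpoints. This does not change the metric. Let $G^{\oslash0}$ be a single edge, and let $G^{\oslash(k+1)}=G^{\oslash k}\oslash G$. In each of these graphs, every edge is a shortest path. Each is over $\F$, and its vertex set is contained isometrically in the next.

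Take a $\kappa$-embedding $\rho$ of $G^{\oslash N}$, and for $0\le k\le N$ put
$$
\lambda_k=\max\left\{\frac{\rho(u,v)}{d(u,v)}:\ uv\in E(G^{\oslash k})\right\}\in[\kappa,1].
$$
Since $\prod_{k<N}\lambda_k/\lambda_{k+1}\ge\kappa$, some $k<N$ has $\lambda_k\ge\kappa^{1/N}\lambda_{k+1}$. Choose an edge attaining $\lambda_k$, and consider the copy of $G$ that replaces it in $G^{\oslash(k+1)}$. The semi-metric $\rho/\lambda_{k+1}$ is at most $d$ on the edges of this copy, hence on all its pairs of vertices. It is at least $\kappa d$ because $\lambda_{k+1}\le1$.

After rescaling, we have a $\kappa$-embedding $\rho_N$ of $G$ with $\rho_N(s,t)\ge\kappa^{1/N}d(s,t)$. Any limit point of the sequence $(\rho_N)$ is taut.
\end{proof}

\subsection{Taut embeddings and monotone cuts}

\begin{lemma}\label{lem:mono}
Let $\rho$ be a taut embedding of $G$, and let $\Gamma$ be an $s$-$t$ geodesic. Then $\rho=d$ on $\Gamma$, and for every cut $S$ the function $\1_S$ is non-decreasing along $\Gamma$. In particular, $\rho$ restricts to a taut embedding of any piece whose ends both lie on $\Gamma$.
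\end{lemma}

\begin{proof}
We have $\rho(s,t)\le\sum_{uv\in\Gamma}\rho(u,v)\le d(s,t)=\rho(s,t)$. Equality in the first inequality means that every cut $S$ is crossed by exactly $\1_S(t)$ edges of $\Gamma$. This gives monotonicity. If $u$ precedes $v$ on $\Gamma$, then
$$\rho(u,v)\ge\rho(s,t)-d(s,u)-d(v,t)=d(u,v).\qedhere$$
\end{proof}

\subsection{The surplus of a vertex}

\begin{definition}
Let $\rho$ be a $\kappa$-embedding of $G$, and let $P$ be a piece with ends $a,b$. A vertex $x$ of $P$ is {\em balanced} if $d(a,x)=d(x,b)$. Put
$$
\Delta_d(x)=d(a,x)+d(x,b)-d(a,b),\qquad
\Delta_\rho(x)=\rho(a,x)+\rho(x,b)-\rho(a,b).
$$
The {\em surplus} of $x$ in $P$ is $\sur_P(x)=\kappa\Delta_d(x)-\Delta_\rho(x)$.
\end{definition}

In this situation, let $\chi_x(S)$ be the majority value among $\1_S(a)$, $\1_S(b)$, $\1_S(x)$. It differs from $\1_S(x)$ exactly when $S$ separates $x$ from both ends. Therefore
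\begin{equation}\label{eq:round}
\int|\1_S(x)-\chi_x(S)|\,d\mu(S)=\mu\{S: S\text{ separates $x$ from both $a$ and $b$}\}=\tfrac12\Delta_\rho(x).
\end{equation}
When the surplus is large there are few such cuts. The cuts that separate the ends of pieces must then do more work, as the next lemma shows.

\begin{lemma}\label{lem:pair}
Let $\rho$ be a $\kappa$-embedding of $G$. Let $P,P'$ be edge-disjoint pieces with $\ell(P)=\ell(P')=\ell$, and let $r$ be the least distance from an end of $P$ to an end of $P'$. If $x$ is balanced in $P$ and $x'$ is balanced in $P'$, then
$$
\int|\chi_x-\chi_{x'}|\,d\mu\ \ge\ \kappa(\ell+r)+\frac{\sur_P(x)+\sur_{P'}(x')}{2}.
$$
\end{lemma}

\begin{proof}
The vertex $x$ is at distance $\frac12(\ell+\Delta_d(x))$ from each end of $P$, and likewise for $x'$. A path from $x$ to $x'$ begins with a segment in $P$ leading to an end of $P$, and finishes with a segment in $P'$ starting from an end of $P'$. Hence
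$$
d(x,x')\ge\ell+r+\tfrac12\Delta_d(x)+\tfrac12\Delta_d(x').
$$
On the other hand, \eqref{eq:round} gives
$$
\kappa\, d(x,x')\le\rho(x,x')\le\int|\chi_x-\chi_{x'}|\,d\mu+\tfrac12\Delta_\rho(x)+\tfrac12\Delta_\rho(x').
$$
The two estimates together prove the claim.
\end{proof}

Parallel composition bounds the surplus from above. When $K$ is a path of two edges, the following is the counting argument for $K_{2,n}$ in \cite{LR10}.

\begin{lemma}\label{lem:parallel}
Let $n\ge2$, and let $\rho$ be a taut embedding of $K^{\parallel n}$. In at least one of the $n$ copies of $K$, every balanced vertex has surplus at most $\left(\frac12-\kappa+\frac1n\right)\ell(K)$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(K)$. Suppose that, for each $j$, the $j$th copy has a balanced vertex $x_j$ of larger surplus. Lemma \ref{lem:pair} gives $\int|\chi_{x_i}-\chi_{x_j}|\,d\mu>(\frac12+\frac1n)\ell$ for all $i\ne j$.

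If $t\notin S$, then every $\chi_{x_j}(S)$ is $0$. The remaining cuts have total measure $\ell$, and for each of them $\chi_{x_i}\ne\chi_{x_j}$ on at most $n^2/4$ of the $\binom n2$ pairs. So the average of the integrals is at most $\frac{n}{2(n-1)}\ell\le(\frac12+\frac1n)\ell$, a contradiction.
\end{proof}

Horizontal paths bound the surplus from below. This is a form of the pentagonal inequality \cite{DL97}.

\begin{lemma}\label{lem:bridge}
Let $\rho$ be a taut embedding of $G$. Suppose that each of the vertices $c,c'$ lies on some $s$-$t$ geodesic, that $x$ is joined to both by edges of length $h$, and that $d(s,x)+d(x,t)=\ell(G)+2h$. Then
$$
\sur_G(x)\ \ge\ \rho(c,c')-2h(1-\kappa).
$$
\end{lemma}

\begin{proof}
A cut that separates $x$ from both $s$ and $t$ contains $x$ but not $t$. By Lemma \ref{lem:mono}, it contains neither $c$ nor $c'$. So it also separates $x$ from both $c$ and $c'$, and
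$$\Delta_\rho(x)\le\rho(c,x)+\rho(x,c')-\rho(c,c')\le2h-\rho(c,c').$$
Since $\Delta_d(x)=2h$, the lemma follows.
\end{proof}

\section{The distortion lower bound}\label{sec:lb}

Throughout this section, $\kappa$ is a number with $c_1(\Pl)\le1/\kappa$, and all $s$-$t$ graphs are over $\Pl$. Constants in $O(\cdot)$ are absolute.

\begin{definition}
Let $\gamma\ge0$. An $s$-$t$ graph $K$ {\em forces $\gamma$} if, for every taut embedding of $K$, some balanced vertex $x$ has $\sur_K(x)\ge\gamma\,\ell(K)$.
\end{definition}

This property is unaffected by scaling $K$. The path with two unit edges forces $0$, since its midpoint has $\Delta_d=\Delta_\rho=0$. Moreover,
\begin{equation}\label{eq:ceiling}
\text{if $K$ forces $\gamma$, then }\ \gamma\le\tfrac12-\kappa .
\end{equation}
Indeed, $K^{\parallel n}$ has a taut embedding by Theorem \ref{thm:taut}, and its restriction to each copy is taut. Now apply Lemma \ref{lem:parallel} and let $n\to\infty$. The case $\gamma=0$ of \eqref{eq:ceiling} recovers the bound $c_1(\Pl)\ge2$.

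Given a graph that forces $\gamma$, we will build one that forces more. The analysis of a single cut comes down to the following inequality.

\begin{lemma}\label{lem:seq}
Let $z_1,\dots,z_n\in[-1,1]$ and $\sigma_1,\dots,\sigma_n\in\{-1,0,1\}$. Suppose that $z_i=\sigma_i$ whenever $\sigma_i\ne0$, and that $\sigma_i\sigma_{i+1}\ne-1$ for all $i<n$. Then the quadratic form
$$
Q(z)=10\sum_{i=1}^nz_i^2+4\sum_{i=1}^{n-1}z_iz_{i+1}+\sum_{i=1}^{n-2}z_iz_{i+2}
$$
satisfies
$$
Q(z)\ \ge\ 15\sum_{i=1}^n|\sigma_i|-\frac{15}{4}\sum_{i=1}^{n-1}|\sigma_i-\sigma_{i+1}|-\frac{15}{2}.
$$
\end{lemma}

\begin{proof}
Extend both sequences to $\mathbb Z$ by zeros. Define
$$
q(a,b,c)=a^2+8b^2+c^2+2ab+2bc+ac=\tfrac12(a+2b+c)^2+6b^2+\tfrac12(a^2+c^2),
$$
and put $q_i=q(z_{i-1},z_i,z_{i+1})$. Then $q_i\ge0$ and $Q(z)=\sum_{i\in\mathbb Z}q_i$. Note that $q$ is unchanged when its arguments are reversed, or all negated.

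A {\em run} is a maximal interval on which $\sigma\ne0$. On a run, $z$ takes a constant value $\e\in\{-1,1\}$. With $\varphi(y)=y^2+3y-4$, we have
\begin{align*}
q(1,1,1)&=15,\\
q(y,1,1)&=15+\varphi(y),\\
q(y,1,y')&=15+\varphi(y)+\varphi(y')+(1-y)(1-y').
\end{align*}
The last product is non-negative for $y,y'\in[-1,1]$. So every run $I=\{j,\dots,k\}$ of sign $\e$, including a run of length one, satisfies
$$
\sum_{i\in I}q_i\ \ge\ 15|I|+\varphi(\e z_{j-1})+\varphi(\e z_{k+1}).
$$
Assign the last two terms to the indices $j-1$ and $k+1$, respectively.

An index $i$ outside the runs is assigned one term for each adjacent run. If there are none, we use $q_i\ge0$. Otherwise, by the symmetries of $q$, the sum of $q_i$ and its assigned terms has one of the forms
\begin{align*}
q(1,y,w)+\varphi(y)&=\left(w+y+\tfrac12\right)^2+8\left(y+\tfrac14\right)^2-\tfrac{15}{4}
&&\text{(one run),}\\
q(1,y,1)+2\varphi(y)&=10\left(y+\tfrac12\right)^2-\tfrac{15}{2}
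&&\text{(two runs, equal signs),}\\
q(1,y,-1)+\varphi(y)+\varphi(-y)&=10y^2-7
&&\text{(two runs, opposite signs).}
\end{align*}
In every case, this is at least $-\frac{15}{4}$ times the number of assigned terms. The total number of assigned terms is
$$\sum_{i\in\mathbb Z}|\sigma_i-\sigma_{i+1}|\le2+\sum_{i=1}^{n-1}|\sigma_i-\sigma_{i+1}|.$$
Summing over all indices proves the lemma.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill,inner sep=1.4pt},font=\small]
\node[dot,label=below:$s$] (s) at (4.5,-2.2) {};
\node[dot,label=above:$t$] (t) at (4.5,4.2) {};
\foreach \i in {0,1,2,3}{
  \draw[line width=2pt] (3*\i,0)--(3*\i,2.4);
  \draw[gray] (s)--(3*\i,0);
  \draw[gray] (t)--(3*\i,2.4);
  \node[dot] at (3*\i,0) {};
  \node[dot] at (3*\i,2.4) {};
}
\foreach \i in {0,1,2}{
  \draw (3*\i,0)--(3*\i+3,0)--(3*\i,2.4)--(3*\i+3,2.4)--cycle;
  \foreach \y in {0,1.2,2.4}{\node[dot] at (3*\i+1.5,\y) {};}
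}
\node at (2.65,-0.3) {$a_i$};   \node at (6.55,-0.3) {$a_{i+1}$};
\node at (2.65,2.7) {$b_i$};    \node at (6.55,2.7) {$b_{i+1}$};
\node at (4.5,-0.35) {$u_i$};   \node at (4.5,2.75) {$v_i$};
\node at (5.1,1.2) {$o_i$};
\node at (-0.35,1.2) {$2$};
\node at (1.8,-1.25) {$4$};     \node at (1.8,3.5) {$2$};
\end{tikzpicture}
\caption{The ladder $L_4$. The rungs are drawn thick, and the thin black edges have length $1$.}
\label{fig:ladder}
\end{figure}

\medskip
\noindent
{\bf The ladder.}
For $n\ge3$, the $s$-$t$ graph $L_n$ has the following edges (see Figure \ref{fig:ladder}).
\begin{itemize}
\item For $1\le i\le n$, there is a path $s,a_i,b_i,t$ with edge lengths $4,2,2$. The edge $a_ib_i$ is the $i$th {\em rung}.
\item For $1\le i<n$, unit edges join a vertex $o_i$ to $a_i,a_{i+1},b_i,b_{i+1}$, a vertex $u_i$ to $a_i,a_{i+1}$, and a vertex $v_i$ to $b_i,b_{i+1}$.
\end{itemize}
The drawing has $s$ and $t$ on the outer face, so $L_n$ is over $\Pl$. We have $\ell(L_n)=8$, and the distances to the terminals are
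$$
\begin{array}{c|ccccc}
 & a_i&o_i&b_i&u_i&v_i\\\hline
d(s,\cdot)&4&5&6&5&7\\
d(\cdot,t)&4&3&2&5&3
\end{array}
$$
In particular, the following paths are $s$-$t$ geodesics:
\begin{equation}\label{eq:geod}
(s,a_i,b_i,t),\qquad (s,a_i,o_i,b_{i+1},t),\qquad (s,a_{i+1},o_i,b_i,t).
\end{equation}
A path from rung $i$ to rung $i+k$ has length at least $2k$ if it avoids the terminals, and at least $4$ otherwise. Hence
\begin{equation}\label{eq:rungs}
d\big(\{a_i,b_i\},\{a_{i+k},b_{i+k}\}\big)=2k\qquad(k=0,1,2).
\end{equation}
Let $R_n(K)$ be the graph obtained from $L_n$ by substituting $K^{\parallel n}$ for every rung.

\begin{lemma}\label{lem:ladder}
Suppose that $K$ forces $\gamma$. For every taut embedding $\rho$ of $R_n(K)$, there is an index $i<n$ with
$$
\rho(a_i,a_{i+1})+\rho(b_i,b_{i+1})\ \ge\ \frac{112}{5}\kappa+16\gamma-8-O(1/n).
$$
\end{lemma}

\begin{proof}
Write $W_i$ for the left-hand side. Let $P_{ij}$ be the $j$th copy of $K$ in the $i$th rung. It is a piece with $\ell(P_{ij})=2$, and $\rho$ is taut on it by Lemma \ref{lem:mono}. So it has a balanced vertex $x_{ij}$ of surplus at least $2\gamma$. Write $\chi_{ij}=\chi_{x_{ij}}$.

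Let $\nu$ be the restriction of $\mu$ to the cuts containing $t$. Its total mass is $8$. The other cuts contain no $a_i$ or $b_i$, so all $\chi_{ij}$ vanish on them. Lemma \ref{lem:pair} and \eqref{eq:rungs} therefore give
\begin{equation}\label{eq:sep}
\int|\chi_{ij}-\chi_{i+k,j'}|\,d\nu\ \ge\ 2\kappa(1+k)+2\gamma\qquad(k=0,1,2),
\end{equation}
except when $k=0$ and $j=j'$.

For each cut $S$, define
$$
z_i=\frac1n\sum_{j=1}^n\big(2\chi_{ij}(S)-1\big),\qquad \sigma_i=\1_S(a_i)+\1_S(b_i)-1 .
$$
The average of $|\chi_{ij}-\chi_{i+k,j'}|$ over all $j,j'$ is $\frac12(1-z_iz_{i+k})$. Averaging \eqref{eq:sep} thus yields
$$
\int z_iz_{i+k}\,d\nu\ \le\ 8-4\kappa(1+k)-4\gamma+\frac2n\qquad(k=0,1,2).
$$
The last term accounts for the excluded pairs; here we use $\kappa+\gamma\le\frac12$, from \eqref{eq:ceiling}. Summing over $i$ with weights $10,4,1$ for $k=0,1,2$, we obtain
\begin{equation}\label{eq:upper}
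\int Q(z)\,d\nu\ \le\ (120-84\kappa-60\gamma)\,n+O(1).
\end{equation}

Next we check the hypotheses of Lemma \ref{lem:seq}. If $\sigma_i\ne0$, then $\1_S(a_i)=\1_S(b_i)$, and every $\chi_{ij}(S)$ equals this common value. So $z_i=\sigma_i$. If $\sigma_i=1$, then $a_i\in S$. Monotonicity along the geodesics \eqref{eq:geod} gives $b_{i'}\in S$, and hence $\sigma_{i'}\ge0$, whenever $|i'-i|=1$.

Thus Lemma \ref{lem:seq} applies to every cut. We have
$$
\int|\sigma_i|\,d\nu=8-\rho(a_i,b_i)=6,\qquad \int|\sigma_i-\sigma_{i+1}|\,d\nu\le W_i,
$$
and therefore
\begin{equation}\label{eq:lower}
\int Q(z)\,d\nu\ \ge\ 90n-\frac{15}{4}\sum_{i=1}^{n-1}W_i-60 .
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} shows that $\sum_iW_i\ge\frac4{15}(84\kappa+60\gamma-30)\,n-O(1)$. The largest $W_i$ satisfies the claimed bound.
\end{proof}

The vertices $u_i$ are balanced in $R_n(K)$, so parallel composition limits their surplus. The vertices $v_i$ become balanced when the upper terminal is moved farther away. We use the two facts in this order.

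\begin{lemma}\label{lem:step}
Suppose that $K$ forces $\gamma$. Form $K'$ from $R_n(K)^{\parallel n}$ by attaching an edge $tt'$ of length $4$, where $t'$ is a new vertex, and take $s,t'$ as the terminals. Then $K'$ is over $\Pl$, and for every taut embedding of $K'$ some balanced vertex $v$ has
$$
\frac{\sur_{K'}(v)}{\ell(K')}\ \ge\ \frac43\gamma+\frac{43\kappa-20}{15}-O(1/n).
$$
\end{lemma}

\begin{proof}
The graph $K'$ arises by substitution into a path of two edges, so it is over $\Pl$. It has $\ell(K')=12$. A taut embedding $\rho$ of $K'$ is taut on $R_n(K)^{\parallel n}$ and on each copy of $R_n(K)$, by Lemma \ref{lem:mono}. By Lemma \ref{lem:parallel}, there is a copy $R$ in which
$$\sur_R(u_i)\le4-8\kappa+\frac8n\qquad\text{for all }i<n.$$
Work in this copy, and let $i$ be the index given by Lemma \ref{lem:ladder}.

The vertex $v_i$ is at distance $7$ from both $s$ and $t'$, so it is balanced in $K'$. Apply Lemma \ref{lem:bridge} with $h=1$, to $u_i$ in $R$ and to $v_i$ in $K'$. Adding the results gives
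$$
\sur_R(u_i)+\sur_{K'}(v_i)\ \ge\ \rho(a_i,a_{i+1})+\rho(b_i,b_{i+1})-4(1-\kappa).
$$
Consequently,
\begin{align*}
\sur_{K'}(v_i)&\ge\left(\frac{112}{5}\kappa+16\gamma-8\right)-4(1-\kappa)-(4-8\kappa)-O(1/n)\\
&=16\gamma+\frac45(43\kappa-20)-O(1/n).
\end{align*}
Dividing by $12$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
$c_1(\Pl)\ge\frac{43}{20}$. Equivalently, for every $\e>0$ there is a multi-commodity flow instance on a planar graph with $\Phi^*/\lambda^*\ge\frac{43}{20}-\e$.
\end{theorem}

\begin{proof}
Otherwise we may take $\kappa>\frac{20}{43}$, so that $\delta=(43\kappa-20)/30$ is positive. If $K$ forces $\gamma\ge0$, then for large $n$ the graph $K'$ of Lemma \ref{lem:step} forces $\gamma+\delta$. Starting from the path with two unit edges, we obtain for every $j$ a graph that forces $j\delta$. This contradicts \eqref{eq:ceiling}. The statement about flows follows because $c_1(G)$ is the supremum of the flow/cut gap on $G$ \cite{GNRS04}.
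\end{proof}

\section{Embeddings of $2$-sums of $K_4$}\label{sec:k4}

Graphs built from copies of $K_4$ by $2$-sums embed into $L_1$ with bounded distortion \cite{CJLV08}. We now show that the bound must exceed $2$. The ladder is not available in this family, so we use two rungs that share their upper end. We compare points a quarter of the way up these rungs.

View $K_{2,n}$ as the parallel composition of $n$ paths with two unit edges each. Start with vertices $s,t,c,c'$ and the five edges $sc$, $sc'$, $ct$, $c't$, $cc'$, all of length $4$. Replace $cc'$ by a path $c,x,c'$ with two edges of length $2$. Substitute $K_{2,n}\oslash K_{2,n}$ for each of $ct$ and $c't$. The resulting $s$-$t$ graph $J_n$ has $\ell(J_n)=8$, and it is over every closed family that contains $K_4$.

The piece between $c$ and $t$ has unit edges, and each of its vertices lies on an $s$-$t$ geodesic through $c$. Let $m_1,\dots,m_n$ be its vertices at distance $2$ from $c$. Let $w_{i1},\dots,w_{in}$ be the common neighbors of $c$ and $m_i$. Primes denote the corresponding objects in the piece between $c'$ and $t$.

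\begin{lemma}\label{lem:k4}
Let $\rho$ be a taut embedding of $J_n$, and put $\eta=1-2\kappa(1-\frac1n)$. Then $\eta\ge0$ and
$$
6\kappa\ \le\ \frac32+\frac9{16}\,\rho(c,c')+3\sqrt{3\eta/2}+3\eta .
$$
\end{lemma}

\begin{proof}
Let $A$ be the set of cuts with $c\notin S$ and $t\in S$. By Lemma \ref{lem:mono}, $\mu(A)=4$, and no cut outside $A$ splits the piece between $c$ and $t$. For $S\in A$, let
$$
r=\frac1n\sum_i\1_S(m_i),\qquad p_i=\frac1n\sum_j\1_S(w_{ij}),\qquad p=\frac1n\sum_ip_i .
$$
Since $\rho(c,m_i)=2$ and $\rho(c,w_{ij})=1$, we have $\int_Ar\,d\mu=2$ and $\int_Ap\,d\mu=1$.

We first show that $p$ is close to $\frac14$ in mean square. Distinct vertices $m_i$ are at distance $4$, so
$$
2(1-\eta)\le\frac1{n^2}\sum_{i,j}\rho(m_i,m_j)=\int_A2r(1-r)\,d\mu=2-2\int_A\left(r-\tfrac12\right)^2d\mu .
$$
By monotonicity, $p_i=0$ when $m_i\notin S$. Hence
$$2p_i(1-p_i)=\tfrac12\1_S(m_i)-2\left(p_i-\tfrac12\1_S(m_i)\right)^2.$$
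We have $d(w_{ij},w_{ik})=2$ for $j\ne k$. Averaging over $i$ and using convexity of the square, we get
$$
1-\eta\le\frac1{n^3}\sum_{i,j,k}\rho(w_{ij},w_{ik})=\int_A\frac1n\sum_i2p_i(1-p_i)\,d\mu\le1-2\int_A\left(p-\tfrac r2\right)^2d\mu .
$$
Let $f=\frac14-p$ on $A$, and $f=0$ elsewhere. Then $\int f\,d\mu=0$, and the two estimates above give
\begin{equation}\label{eq:f}
\|f\|_2^2\le2\int_A\left(p-\tfrac r2\right)^2d\mu+\frac12\int_A\left(r-\tfrac12\right)^2d\mu\le\frac{3\eta}2,
\end{equation}
where the norm is that of $L_2(\mu)$. In particular $\eta\ge0$. The same facts hold for $A'$ and $f'$.

The fraction of the vertices $w_{ij}$ that a cut separates from $t$ is $y=\frac34\1_A+f$, and $\int y\,d\mu=3$. For all indices, $d(w_{ij},w'_{kl})=\min\{1+4+1,\,3+3\}=6$. Averaging $\rho$ over these pairs gives
\begin{equation}\label{eq:cross}
6\kappa\le\int(y+y'-2yy')\,d\mu=6-2\int yy'\,d\mu .
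\end{equation}

The symmetric difference of $A$ and $A'$ consists of the cuts separating $c$ from $c'$. So $\mu(A\cap A')=4-\frac12\rho(c,c')$. Also, by the Cauchy--Schwarz inequality and $\mu(A)=4$,
$$
\left|\int_{A'}f\,d\mu\right|=\left|\int_Af\cdot\left(\1_{A'}-\tfrac12\right)d\mu\right|\le\|f\|_2 ,
$$
and similarly $|\int_Af'\,d\mu|\le\|f'\|_2$. Expanding $yy'$ and using \eqref{eq:f}, we find that
$$
\int yy'\,d\mu\ \ge\ \frac9{16}\left(4-\frac{\rho(c,c')}2\right)-\frac32\sqrt{3\eta/2}-\frac{3\eta}2 .
$$
Inserting this into \eqref{eq:cross} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:k4}
If $\F$ is a closed family containing $K_4$, then $c_1(\F)>\frac{300}{149}>2.013$.
\end{theorem}

\begin{proof}
Suppose not, and let $\kappa=\frac{149}{300}$. By Theorem \ref{thm:taut}, $J_n^{\parallel n}$ has a taut embedding $\rho$. In each copy of $J_n$, the vertex $x$ is at distance $6$ from both terminals. In the copy given by Lemma \ref{lem:parallel}, Lemma \ref{lem:bridge} with $h=2$ shows that
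$$
\rho(c,c')\le4(1-\kappa)+8\left(\frac12-\kappa+\frac1n\right)=2.04+\frac8n .
$$
Apply Lemma \ref{lem:k4} to this copy and let $n\to\infty$. Then $\eta\to\frac1{150}$, and we obtain
$$
2.98=6\kappa\le1.5+\frac9{16}\cdot2.04+0.3+0.02=2.9675,
$$
which is false.
\end{proof}

The planar graphs of treewidth at most $3$ form one such family. If a minor-closed family does not contain $K_4$, then \eqref{eq:cjlv} applies to all its members. This gives the following characterization.

\begin{corollary}
A family $\F$ closed under minors and $2$-sums has $c_1(\F)\le2$ if and only if $K_4\notin\F$.
\end{corollary}

\end{document}
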